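\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title[Cut-off beyond central states]{Cut-off beyond central states: Kac's process on free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
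\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the non-central process on $O_N^+$ in which a quantum Brownian motion acts on random blocks of $m$ coordinates. As $m\to\infty$, we prove that it has a cut-off in $L^2$ at time $N\ln(N)\max(1,N^2/2m^2)$, before which it is not even absolutely continuous. When $m$ is of order $N$, this is also a cut-off in total variation distance. There is thus a phase transition at $m=N/\sqrt2$, although the classical process does not depend on $m$. The main tool is a sharp comparison between the length functions of $O_N^+$ and of its block subgroups, uniform over all representations. We also show that the quantum Kac walk with Haar distributed steps stays forever at distance one from the Haar state.
\end{abstract}

\maketitle

\section{Introduction}

When the step of a random walk on a compact group is invariant under conjugation, its Fourier coefficients are scalars and the mixing time can be read from characters. This is how P.~Diaconis and M.~Shahshahani found the first cut-off phenomenon \cite{DS}. It is also why J.~Rosenthal \cite{Ros} and B.~Hough and Y.~Jiang \cite{HJ} replaced the coordinate planes of Kac's walk on $SO(N)$ by uniformly random planes, which leads to a cut-off at a time of order $N\ln(N)$. Kac's walk itself is not central. It is much harder to analyse, and its mixing time was only recently shown to be of order $N^2$ \cite{Liu, Jiang}.

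For quantum groups, quantitative estimates began in the finite case with J.P.~McCarthy \cite{McC}. The first cut-off is due to A.~Freslon \cite{Fre}, who treated the uniform plane walk on the free orthogonal quantum group $O_N^+$. Reflection groups were considered in \cite{Fre2}, cut-off profiles for Brownian motions were computed by A.~Freslon, L.~Teyssier and S.~Wang \cite{FTW}, and J.~Delhaye extended this to further free quantum groups \cite{Del1, Del2}. All these cut-off results concern central states, and their thresholds are given by characters of low degree. To our knowledge, no cut-off has been established for a non-central process on an infinite compact quantum group which is not a classical group.

In this paper we return to the coordinates of Kac's model. Each set $S$ of $m$ coordinates gives a quantum subgroup $O_S^+\simeq O_m^+$ of $O_N^+$. The first idea is to pick $S$ at random and perform a Haar distributed step in $O_S^+$. This walk never mixes: for $3\leq m<N$, its total variation distance to the Haar state equals $1$ at all times (Theorem \ref{thm:jump}). We therefore take infinitesimal steps, and average over $S$ the generators of the Brownian motions of the subgroups $O_S^+$. We call the result the \emph{Kac diffusion}. For $m=N$ it is the Brownian motion of \cite{FTW}, and for $m<N$ it is not central. On $SO(N)$ the same construction gives the usual Brownian motion for every $m$, whose cut-off is at $N\ln(N)$ in our normalization \cite{Mel}.

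Our main result, Theorem \ref{thm:main}, is that the threshold on $O_N^+$ is instead
\begin{equation*}
t_{N,m}=N\ln(N)\max\left(1,\frac{N^2}{2m^2}\right).
\end{equation*}
More precisely, let $\epsilon>0$ and let $N\geq m\geq m_0(\epsilon)$. After time $(1+\epsilon)t_{N,m}$ the process is close to the Haar state in $L^2$, hence in total variation. Before time $(1-\epsilon)t_{N,m}$ it is not absolutely continuous. If moreover $m/N$ is bounded below, the total variation distance before that time tends to $1$. In particular, for blocks of a large fixed size the threshold is of order $N^3\ln(N)$. When $m=o(N)$ we obtain the cut-off in $L^2$ and the upper bound in total variation, but we do not prove the matching lower bound in total variation.

Here is a heuristic explanation of the new threshold. Set $\alpha=m/N$. The tensor $\sum e_i\otimes e_j\otimes e_i\otimes e_j$, drawn as two crossing strings, is invariant under $O_N$. The subgroup $O_S^+$ only sees the terms where both indices are in $S$, which have weight $\alpha^2$. Surround the crossing by many nested strings. Each of them is seen when the crossing is and its own index is in $S$, hence with probability $\alpha^3$ instead of $\alpha$. This gives, in the $n$-th irreducible representation, an eigenvalue of order $\alpha^2n/N$, which has to compensate for the square root $N^{n/2}$ of the dimension.

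The difficulty is to show that nothing is slower, in representations of arbitrarily large degree. This is done in Theorem \ref{thm:comparison}, which can be seen as a sharp quantitative form of the topological generation results of M.~Brannan, B.~Collins and R.~Vergnioux \cite{BCV}. Its analogue for free groups is false, since an iterated commutator of all the generators becomes trivial when any one of them is erased. The proof applies Gershgorin's argument to a non-orthogonal spanning family of tensors, with estimates which are uniform in the degree.

The paper is organized as follows. Section \ref{sec:prelim} contains preliminaries and the definition of the process. Section \ref{sec:length} is devoted to the comparison theorem, from which we deduce the cut-off in Section \ref{sec:cutoff}. The walk with Haar distributed steps is treated in Section \ref{sec:jump}.

\section{Preliminaries}\label{sec:prelim}

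\subsection{Free orthogonal quantum groups}

Let $N\geq3$. The $*$-algebra $\O(O_N^+)$ is generated by self-adjoint elements $u_{ij}$, subject to the condition that $u=[u_{ij}]$ is orthogonal, and its coproduct is $u_{ij}\mapsto\sum_ku_{ik}\otimes u_{kj}$ \cite{Wang}. We write $h$ for the Haar state, which is a trace, $C(O_N^+)$ for the enveloping C*-algebra, and $L^\infty(O_N^+)$ for the von Neumann algebra of $h$.

Let $V=\C^N$, with canonical basis $(e_i)$. By \cite{Ban}, the irreducible representations $u^n$ act on the subspaces $H_n\subset V^{\otimes n}$ of vectors which are killed by the contraction of any two adjacent legs. Their dimensions satisfy $Nd_n=d_{n+1}+d_{n-1}$, so that $N-1\leq d_n/d_{n-1}\leq N$. For a unit vector $\xi\in H_n$, let $Y_\xi=(\langle\xi,\cdot\,\xi\rangle\otimes\id)(u^n)$. We have $h(Y_\xi^*Y_\xi)=1/d_n$, and the rapid decay property \cite{Ver} gives a constant $C_N$ such that
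\begin{equation}\label{eq:RD}
\|Y_\xi\|_{L^\infty(O_N^+)}\leq C_N(n+1)d_n^{-1/2}.
\end{equation}

As in \cite{FTW}, the total variation distance $\|\varphi-\psi\|_{TV}$ between two states is half the norm of $\varphi-\psi$ in $C(O_N^+)^*$. Set $\widehat\varphi(n)=(\id\otimes\varphi)(u^n)$. If the sum below is finite, then $\varphi$ has a density $a\in L^2(O_N^+)$ and, by the upper bound lemma \cite{Fre},
\begin{equation}\label{eq:UBL}
4\|\varphi-h\|_{TV}^2\leq\|a-1\|_2^2=\sum_{n\geq1}d_n\Tr\left(\widehat\varphi(n)^*\widehat\varphi(n)\right).
\end{equation}
Lower bounds come from Chebyshev's inequality: if $Y=Y^*$, $h(Y)=0$ and $\varphi(Y)>0$, then
\begin{equation}\label{eq:cheb}
\|\varphi-h\|_{TV}\geq1-4\,\frac{h(Y^2)+\var_\varphi(Y)}{\varphi(Y)^2}.
\end{equation}

\subsection{Blocks, diagrams and length operators}

Let $\B$ be a family of disjoint subsets of $\{1,\dots,N\}$, called \emph{blocks}. The free product of the quantum groups $O_B^+$, $B\in\B$, is a quantum subgroup $K_\B$ of $O_N^+$. It acts on each $V_B=\mathrm{span}(e_i,\ i\in B)$ through the fundamental representation of $O_B^+$. The space $V_\B=\bigoplus V_B$ is called \emph{active}. Its orthogonal complement, on which $K_\B$ acts trivially, is called \emph{inert}.

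By \cite{Ban, Wang}, the irreducible representations of $K_\B$ are indexed by the words $w=B_1\cdots B_j$ over $\B$. They act on the subspaces $H_w\subset V_{B_1}\otimes\cdots\otimes V_{B_j}$ killed by all adjacent contractions. The projection $P_w$ onto $H_w$ is the tensor product of the Jones--Wenzl projections of the syllables of $w$. Writing $\bar x$ for the reversed word, the fusion rule is
\begin{equation*}
H_w\otimes H_{w'}\simeq\bigoplus_{w=w_1x,\ w'=\bar xw_2}H_{w_1w_2}.
\end{equation*}

\begin{de}
The \emph{length operator} $J_\B$ acts on any representation of $K_\B$ by multiplying the isotypic component of type $w$ by the length $|w|$. We write $J_S$ when $\B$ has a single block $S$, and $J$ when $S=\{1,\dots,N\}$.
\end{de}

Length operators commute with intertwiners. In particular $J_\B$ preserves $H_n$, on which $J=n$. On $V^{\otimes n}$, the operator $J_\B$ is at most the number of active legs. It follows that $J_{\B'}\leq J_\B$ if every block of $\B'$ is contained in a block of $\B$.

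The \emph{cup} of a block is the unit vector $\cup_B=|B|^{-1/2}\sum_{i\in B}e_i\otimes e_i$, and its adjoint is the \emph{cap}. A \emph{diagram} is the intertwiner given by a noncrossing pairing whose strings are coloured by blocks, with cups and caps normalized in this way. A \emph{half-diagram} is a diagram without caps. A product of diagrams is either zero or a multiple of a diagram. In such a product, a string of colour $B$ from which $k$ caps disappear contributes a factor $|B|^{-k}$ if it is open, and $|B|^{1-k}$ if it is a closed loop. Therefore the norm $|T|_1$, defined as the smallest sum of the moduli of the coefficients in an expansion of $T$ into diagrams, is submultiplicative.

For one block of size $b\geq4$, with dimensions $d_j$, the Jones--Wenzl projections satisfy the following recursion (see \cite[Sec.~7]{VV}):
\begin{equation}\label{eq:clasp}
P_j=\Big(1+\sum_{k=1}^{j-1}(-1)^{j-k}\frac{b\,d_{k-1}}{d_{j-1}}\,1^{\otimes(k-1)}\otimes\cup\otimes1^{\otimes(j-k-1)}\otimes\cup^*\Big)(P_{j-1}\otimes1).
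\end{equation}
The first factor has $|\cdot|_1$-norm at most $1+b/(b-2)\leq3$. Iterating, we get
\begin{equation}\label{eq:Y}
P_{w_1x}=R\,(P_{w_1}\otimes1)\quad\text{with }|R|_1\leq3^{|x|},
\end{equation}
and similarly on the other side. In particular $|P_w|_1\leq3^{|w|}$.

\subsection{The Kac diffusion}

The Brownian motion on $O_m^+$ is the convolution semigroup whose generating functional acts on the $j$-th irreducible representation as the scalar $-\lambda(j)=-U_j'(m)/U_j(m)$ \cite{CFK, FTW}. Here $U_0=1$, $U_1=X$ and $XU_j=U_{j+1}+U_{j-1}$. We have $\lambda(1)=1/m$ and $\lambda(2)=2m/(m^2-1)$, and $j/m\leq\lambda(j)\leq j/(m-2)$ by \cite[Lem.~1.7]{FHLUZ}. Generating functionals can be pulled back from quantum subgroups and averaged, so the following makes sense.

\begin{de}
Let $3\leq m\leq N$. The \emph{Kac diffusion} with blocks of size $m$ is the convolution semigroup of states $(\psi_t)_{t\geq0}$ on $O_N^+$ whose generating functional is the average, over all subsets $S$ of size $m$, of the generating functional of the Brownian motion on $O_S^+$.
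\end{de}

Throughout, $\alpha=m/N$ and $\E_S$ denotes this average. On every representation, $\psi_t$ acts as $e^{-t\Lambda}$, where $\Lambda=\E_S\,\lambda(J_S)$. Setting $\bar J_m=\E_SJ_S$, we have
\begin{equation}\label{eq:LambdaJ}
\frac{\bar J_m}{m}\leq\Lambda\leq\frac{\bar J_m}{m-2}.
\end{equation}

\begin{rem}\label{rem:H2}
On $H_1$ we have $\Lambda=1/N$. On $H_2$, the vectors $e_i\otimes e_j$ with $i\neq j$ are eigenvectors with an eigenvalue larger than $2/N$. On traceless diagonal tensors, $\Lambda$ equals
\begin{equation*}
\lambda(2)\frac{m-1}{N-1}=\frac{2m}{(m+1)(N-1)},
\end{equation*}
which is at most $2/N$ if $m<N$. Thus $\psi_t$ is not central when $m<N$ and $t>0$.
\end{rem}

\section{Comparison of length operators}\label{sec:length}

In this section $p$ is an integer larger than a suitable absolute constant $p_0$, and $M=p^{256}$. All families $\B$ have at most $p$ blocks, each of size at least $M$. The constants do not depend on the number of legs.

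\subsection{Two expansions}

We first need the fusion rules with control on the coefficients. If the outputs of a half-diagram $f$ are divided into a left part and a right part, let $i(f)$ be the number of its cups which have both ends in the same part.

\begin{lem}\label{lem:fusion}
One can write $P_w\otimes P_{w'}=\sum c\,fP_{w''}f'^*$, with half-diagrams $f,f'$, in such a way that the terms with $|w''|=|w|+|w'|-2a$ satisfy $\sum|c|M^{i(f')/2}\leq162^a$.
\end{lem}

\begin{proof}
Let $w=w_1x$ and $w'=\bar xw_2$ with $|x|=a$, and set $w''=w_1w_2$. Let $g_x$ insert nested cups with colours $x$ between $w_1$ and $w_2$, and set $\theta_a=(P_w\otimes P_{w'})g_xP_{w''}$. This is a multiple of an isometry of $H_{w''}$.

A basis tensor without two equal adjacent indices is killed by all adjacent caps. Apply $g_x$ to such a tensor in $H_{w''}$. A proportion at least $(1-2/M)^a$ of the resulting basis tensors have the same property on each side, so that $\|\theta_a\|^2\geq2^{-a}$. By the fusion rule,
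\begin{equation*}
P_w\otimes P_{w'}=\sum_a\|\theta_a\|^{-2}\theta_a\theta_a^*.
\end{equation*}

By \eqref{eq:Y}, $\theta_a=(R\otimes R')g_xP_{w''}$ with $|R|_1,|R'|_1\leq3^a$. For diagrams $g,g'$, the product $(g\otimes g')g_xP_{w''}$ is either zero or $s\,fP_{w''}$ for a half-diagram $f$ and a scalar $s$. In the second case all the caps of $g$ and $g'$ disappear. Suppose that $k_1$ of them lie on open strings and $k_2$ on loops. A loop contains at least two of them, so $s\leq M^{-k_1-k_2/2}$. A cup of $f$ with both ends on the same side is either one of the $k_1+k_2$ cups of $g$ and $g'$, or an open string passing through one of their caps. Hence $i(f)\leq2k_1+k_2$ and $s\leq M^{-i(f)/2}$. The result follows since $2\cdot9\cdot9=162$.
\end{proof}

The length of a tensor product will be computed as a sum of second differences. On $V_\B\otimes H_w\otimes V_\B$, set
\begin{equation*}
\Delta_w=J_{123}-J_{12}-J_{23}+J_2,
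\end{equation*}
where the indices show on which factors $J_\B$ is computed. We extend $\Delta_w$ by zero on the orthogonal complement.

\begin{lem}\label{lem:delta}
We have $|\Delta_w|_1\leq2pM^{-|w|/8}$.
\end{lem}

\begin{proof}
For the empty word, $\Delta_w=-2\sum_B\cup_B\cup_B^*$. Let now $|w|=j\geq1$. We have $J_{12}=j+1-2Q_L$ and $J_{23}=j+1-2Q_R$ for some projections $Q_L$ and $Q_R$. Unless $w=B^j$ and both outer legs lie in $V_B$, the two cancellations concern different syllables, or one of them is impossible. Then $J_{123}=j+2-2Q_L-2Q_R$, and $\Delta_w$ vanishes.

In the remaining case, let $b=|B|$ and let $d_j$ be the dimensions for $O_B^+$. The operator $\Delta_w$ vanishes on the components of length $j\pm2$. On the two components of length $j$, it equals $2(v_Lv_L^*+v_Rv_R^*-1)$, where
\begin{equation*}
v_L=\Big(\frac{b\,d_{j-1}}{d_j}\Big)^{1/2}(1\otimes P_j\otimes1)(\cup_B\otimes1^{\otimes j})P_j
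\end{equation*}
is an isometry of $H_{B^j}$ and $v_R$ is its mirror image. Only one diagram of the inner projection contributes to $v_R^*v_L$. For $j\geq2$ it is the one with a cap and a cup in opposite corners, whose coefficient is $\pm b/d_{j-1}$ by \eqref{eq:clasp}, and for $j=1$ it is the identity. This gives $v_R^*v_L=sP_j$ with $|s|=1/d_j\leq(M-1)^{-j}$. Inverting the $2\times2$ Gram matrix, we obtain
\begin{equation*}
\Delta_w=\frac{2s}{1-s^2}\left(v_Lv_R^*+v_Rv_L^*-s\,v_Lv_L^*-s\,v_Rv_R^*\right).
\end{equation*}
Since $|v_L|_1,|v_R|_1\leq2\cdot9^j$, we get $|\Delta_w|_1\leq(C/M)^j$ for an absolute constant $C$, which is enough.
\end{proof}

\subsection{Approximate eigenvectors}

An \emph{atom} on $n$ points is a partition of $\{1,\dots,n\}$ into singletons and pairs, together with a unit vector of $V$ for each singleton and a unit vector of $V\otimes V$ for each pair. Crossings are allowed. We identify an atom with the tensor product of its vectors in $V^{\otimes n}$.

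\begin{de}
A set $\A$ of unit vectors of $V$ and $V\otimes V$ is \emph{adapted} to $\B$ if the following conditions hold.
\begin{enumerate}
\item Every unit vector of $V$ or $V\otimes V$ is a linear combination of elements of $\A$, with coefficients whose moduli sum to at most $p^2$.
\item Each leg of each element of $\A$ is either active or inert.
\item An element of $\A\cap(V_\B\otimes V_\B)$ is either $K_\B$-invariant, or has a projection of norm at most $M^{-1/4}$ on the invariant vectors.
\end{enumerate}
An \emph{$\A$-atom} is an atom whose vectors belong to $\A$. We denote by $\|\xi\|_\A$ the infimum of $\sum|c_\pi|$ over all expansions $\xi=\sum c_\pi\pi$ into $\A$-atoms.
\end{de}

Note that $\|\xi\|\leq\|\xi\|_\A$. A pair of an $\A$-atom $\pi$ is called \emph{invariant} if its legs are active and its vector is $K_\B$-invariant. Delete the inert points of $\pi$, then repeatedly delete invariant pairs of adjacent points. The remaining points are said to \emph{survive}, and their number is the \emph{reduced length} $\ell_\B(\pi)$. Thus an active point is deleted exactly when it lies on an invariant pair whose active interior points form a noncrossing union of invariant pairs.

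\begin{prop}\label{prop:diag}
If $\A$ is adapted to $\B$, then every $\A$-atom $\pi$ satisfies
\begin{equation*}
\|J_\B\pi-\ell_\B(\pi)\pi\|_\A\leq\ell_\B(\pi)/p.
\end{equation*}
\end{prop}

Inert legs and adjacent invariant pairs do not affect $J_\B$. We may therefore let all operators act only on the surviving points, which we number $1,\dots,\ell$. The other points remain as spectators. No two adjacent points now form an invariant pair.

For a nonempty interval $I\subset\{1,\dots,\ell\}$, choose a noncrossing family $F$ of invariant pairs contained in $I$ which covers as many points as possible. Let $\delta(I)$ be the number of points of $I$ that it does not cover. Then $\delta(I)\geq1$, because a noncrossing perfect pairing contains an adjacent pair.

We call \emph{term} an operator $T=fP_wf'^*$ acting on the legs in $I$, where $f$ and $f'$ are half-diagrams modified as follows. Some of their cups, called \emph{kept} and common to $f$ and $f'$, are pairs of $F$ and carry the corresponding vector of $\pi$ instead of a vector $\cup_B$. The maps $f$ and $f'$ are still intertwiners. Let $\kappa(T)$ be the number of points of $I$ which are not on kept pairs, and let $\rho(T)$ be the number of pairs of $F$ which are cups of $f'$ without being kept. The \emph{weight} of $T$ is
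\begin{equation*}
\omega(T)=18^{|w|}\,p^{-4\kappa(T)}M^{\rho(T)/4}.
\end{equation*}

The point of the next lemma is that its bound does not involve the size of $I$.

\begin{lem}\label{lem:interval}
There is an expansion $\pi=\sum c_T\,T\pi$ with $\sum|c_T|\omega(T)\leq\frac12(36p^{-3})^{\delta(I)}$.
\end{lem}

\begin{proof}
We prove by induction the same statement for each nonempty subinterval which is a union of pairs of $F$ and of uncovered points, the exponent being its number of uncovered points. Such an interval is an uncovered point, a concatenation of two such intervals, or a pair of $F$ enclosing such an interval.

For an uncovered point, use the identity $\sum_BP_B=1$ on $V_\B$. The total weight is at most $18p^{-3}$.

For a concatenation, multiply the two expansions and apply Lemma \ref{lem:fusion} to each product $P_w\otimes P_{w'}$. The numbers $\kappa$ add up. A pair of $F$ has both ends on the same side. Hence, in a term of that lemma with second half-diagram $f'$, the number $\rho$ increases by at most $i(f')$. The product of the two total weights is therefore multiplied by at most $\sum_a162^a18^{-2a}=2$, as required. Note that a factor $M^{i(f')/4}$ has not been used.

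Consider finally a pair of $F$, and a term $T$ in the expansion of its interior. If the word $w$ of $T$ is empty, we keep the pair. This changes neither $T\pi$ nor the weight. If $w$ is not empty, we treat the two ends of the pair as uncovered points and concatenate twice. This multiplies the weight by at most $4(18p^{-3})^2\leq1$, except that a further factor $M^{1/4}$ is needed when the pair itself becomes a cup of $f'$. In that case, by planarity, the $|w|\geq1$ strings of the interior have been joined among themselves. One of the two concatenations then had $i(f')\geq1$, and the unused factor pays for it. Thus the total weight does not increase.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Write $J_{[k,l]}$ for $J_\B$ computed on the legs of an interval. By telescoping,
\begin{equation*}
J_\B=\ell+\sum_{k<l}\Delta_{kl},\qquad\Delta_{kl}=J_{[k,l]}-J_{[k,l-1]}-J_{[k+1,l]}+J_{[k+1,l-1]}.
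\end{equation*}
A diagram sends an atom to an atom times a scalar of modulus at most $1$. Moreover, a cap joining two different tensor factors multiplies the norm by at most $M^{-1/2}$. Consider a family of caps, none of which coincides with an invariant pair. With the pairs of $\pi$, they form paths and cycles. A path with $q$ caps contributes at most $M^{-q/2}$. A cycle with $q\geq2$ caps contributes at most $M^{-(q-1)/2}$, and a cycle with one cap contributes at most $M^{-1/4}$ by adaptedness. In all cases, \emph{each cap which is not an invariant pair contributes a factor at most $M^{-1/4}$}.

If $l=k+1$, this gives $\|\Delta_{kl}\pi\|_\A\leq2p\cdot M^{-1/4}\cdot p^8$. Here the last factor is the cost of expanding at most four new vectors in $\A$.

Otherwise, apply Lemma \ref{lem:interval} to $I=[k+1,l-1]$, and set $r=\delta(I)$. For a term $T=fP_wf'^*$ we have
\begin{equation*}
\Delta_{kl}T\pi=(1\otimes f\otimes1)\Delta_w(1\otimes f'^*\otimes1)\pi,
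\end{equation*}
because $f$ is an intertwiner. Let $\nu$ be the number of points of $I$ not covered by those cups of $f'$ which are invariant pairs of $\pi$. There are $(\nu-|w|)/2$ other cups in $f'$. By Lemma \ref{lem:delta}, $\Delta_{kl}T\pi$ is thus a combination of atoms with coefficients of total modulus at most $2pM^{-\nu/8}$. These atoms agree with $\pi$, except on the $\kappa+2$ points of $[k,l]$ which are not on kept pairs and on their partners in $\pi$. Expanding them in $\A$-atoms costs at most $p^{4(\kappa+2)}\leq p^{12\kappa}$.

We have $\nu\geq r$ by maximality of $F$. We also have $\nu+2\rho\geq\kappa-r$, since the invariant pairs which are not in $F$ cover at most $r$ points of $I$. Hence $\nu+2\rho\geq\kappa/2$, and
\begin{equation*}
p^{12\kappa}M^{-\nu/8}\leq p^{12\kappa}M^{-\kappa/16}M^{\rho/4}=p^{-4\kappa}M^{\rho/4}\leq\omega(T).
\end{equation*}
It follows that $\|\Delta_{kl}\pi\|_\A\leq p\,(36p^{-3})^r$.

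We claim that for fixed $l$ and $r$, at most $2(r+1)^2$ values of $k$ satisfy $\delta([k+1,l-1])=r$. Take the longest such interval, with its family $F$. Define the height of a cut of this interval as the number of pairs of $F$ passing over it. If $\delta([k+1,l-1])=r$, then the height of the cut between $k$ and $k+1$ is at most $r$, because the right ends of these pairs have their partners outside $[k+1,l-1]$. The height function has $r$ flat steps. It has no up step immediately followed by a down step, since this would be an adjacent invariant pair. On each of the at most $r+1$ stretches delimited by flat steps, it therefore takes every value at most twice. This proves the claim.

Summing over $k$ and $l$, we obtain
\begin{equation*}
\|J_\B\pi-\ell\pi\|_\A\leq\ell\Big(2p^9M^{-1/4}+2p\sum_{r\geq1}(r+1)^2(36p^{-3})^r\Big)\leq\frac\ell p
\end{equation*}
when $p_0$ is large enough.
\end{proof}

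Inequalities between reduced lengths can now be turned into operator inequalities.

\begin{cor}\label{cor:gersh}
Let $\A$ be adapted to $\B_1,\dots,\B_k$, and let $x_1,\dots,x_k$ be real numbers. Assume that every $\A$-atom on $n$ points satisfies
\begin{equation*}
\sum_ix_i\ell_{\B_i}(\pi)\geq0\quad\text{and}\quad\sum_i|x_i|\ell_{\B_i}(\pi)\leq3n.
\end{equation*}
Then $\sum_ix_iJ_{\B_i}\geq-3n/p$ on $V^{\otimes n}$.
\end{cor}

\begin{proof}
Let $\xi$ be an eigenvector of this self-adjoint operator, with eigenvalue $\mu$. Let $s$ be the supremum of $|\langle\xi,\pi\rangle|$ over all $\A$-atoms. It is finite, and it is positive because these atoms span $V^{\otimes n}$. By Proposition \ref{prop:diag},
\begin{equation*}
\Big|\mu-\sum_ix_i\ell_{\B_i}(\pi)\Big|\,|\langle\xi,\pi\rangle|\leq\frac{3n}{p}\,s.
\end{equation*}
Letting $|\langle\xi,\pi\rangle|$ tend to $s$ gives the result.
\end{proof}

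\subsection{The comparison theorem}

Let $p\geq p_0$ be prime and let $N\geq p^{300}$. Map $\{1,\dots,N\}$ onto the plane $\mathbb{F}_p^2$, with fibres whose sizes differ by at most one. Each of the $p+1$ directions $\vartheta$ of the plane gives a partition $\B_\vartheta$ of $\{1,\dots,N\}$ into $p$ blocks, namely the preimages of the lines with that direction. Their sizes are within $p$ of $N/p$. Let $Z=Z_{N,p}$ be the average of $\sum_{B\in\B_\vartheta}J_{\sigma(B)}$ over all directions $\vartheta$ and all permutations $\sigma\in S_N$. On $V^{\otimes n}$ we have $0\leq Z\leq n$.

\begin{thm}\label{thm:comparison}
There is an absolute constant $C$ such that, for $p$ and $N$ as above, $N/4\leq m\leq N$ and all $n$, we have on $H_n$
\begin{equation*}
\bar J_m\geq\alpha^3n+(\alpha-\alpha^3)Z-\frac{Cn}{p}.
\end{equation*}
\end{thm}

\begin{proof}
We first compare $J$ with the operators $J_{\B_\vartheta}$. Let $\cup$ be the cup of $\{1,\dots,N\}$, and let $E_\vartheta$ be the orthogonal complement of $\cup$ in the span of the $\cup_B$, $B\in\B_\vartheta$. Blocks $B,B'$ with different directions satisfy $|B\cap B'|=|B||B'|/N+O(1)$. The inner product of unit vectors in two different spaces $E_\vartheta$ is therefore $O(p^3/N)$.

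Let $\A$ consist of the unit vectors of $V$, the vector $\cup$, the unit vectors of the spaces $E_\vartheta$, and the unit vectors orthogonal to $\cup$ and to all the $E_\vartheta$. This set is adapted to each $\B_\vartheta$ and to the family with the single block $\{1,\dots,N\}$.

Suppose that a point of an $\A$-atom survives for the single block but is deleted for $\B_\vartheta$. Then its own pair, or a pair inside it, carries a vector of $E_\vartheta$. This pair is not invariant for any other direction, so the point survives for all the other directions. Corollary \ref{cor:gersh}, applied to $\E_\vartheta J_{\B_\vartheta}-\frac{p}{p+1}J$, gives
\begin{equation}\label{eq:stepB}
\E_\vartheta J_{\B_\vartheta}\geq n-4n/p\quad\text{on }H_n.
\end{equation}

Now fix $\B=\B_\vartheta$. Let $\A$ consist of the unit vectors of the spaces $V_B$, the cups $\cup_B$, and the unit vectors of the spaces $V_B\otimes V_{B'}$ which are orthogonal to all these cups. This set is adapted to every subfamily of $\B$. Let $\mathcal{T}$ be a uniformly random subfamily with $r=\lfloor m/(N/p+p)\rfloor$ blocks. Set
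\begin{equation*}
\beta_1=\frac rp=\alpha+O(1/p),\qquad\beta_3=\frac{r(r-1)(r-2)}{p(p-1)(p-2)}=\alpha^3+O(1/p).
\end{equation*}

Consider a point of colour $B$ in an $\A$-atom. If it survives for $\{B\}$, then it survives for every subfamily containing $B$, hence for $\mathcal T$ with probability $\beta_1$. If it survives for $\B$ but not for $\{B\}$, then it lies on a cup. This cup encloses either a point which is not on a cup contained in its interior, or two crossing cups. The point then survives as soon as $\mathcal T$ contains $B$ and the one or two colours of this obstruction, which has probability at least $\beta_3$. Thus
\begin{equation*}
\E\,\ell_{\mathcal T}\geq\beta_3\ell_\B+(\beta_1-\beta_3)\sum_{B\in\B}\ell_{\{B\}}.
\end{equation*}
Since $\sum_B\ell_{\{B\}}\leq n$, Corollary \ref{cor:gersh} applies and gives
\begin{equation}\label{eq:stepA}
\E\,J_{\mathcal T}\geq\beta_3J_\B+(\beta_1-\beta_3)\sum_{B\in\B}J_B-3n/p.
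\end{equation}

The union of the blocks of $\mathcal T$ is contained in a set $S$ of size $m$, and $J_{\mathcal T}\leq J_S$. Average \eqref{eq:stepA} over $\vartheta$ and use \eqref{eq:stepB}. Then conjugate by a uniformly random permutation of the coordinates. This makes $S$ uniform, and the result follows.
\end{proof}

The error terms are summable over dyadic scales, so that we can reach small blocks.

\begin{cor}\label{cor:comparison}
For every $\eta>0$ there are a prime $p$ and an integer $m_0$ such that, for all $N\geq m\geq m_0$ and all $n$, we have on $H_n$
\begin{equation*}
\bar J_m\geq(1-\eta)\,\alpha\min(\alpha^2,1/2)\,(n+Z_{N,p}).
\end{equation*}
\end{cor}

\begin{proof}
We have
\begin{equation*}
\alpha^3n+(\alpha-\alpha^3)Z\geq\alpha\min(\alpha^2,1/2)(n+Z).
\end{equation*}
For $\alpha^2\leq1/2$ this is because $\alpha-\alpha^3\geq\alpha^3$, and for $\alpha^2\geq1/2$ it is because $Z\leq n$. This settles the case $\alpha\geq1/4$, taking $p$ large.

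If $\alpha<1/4$, set $N_0=N$ and $N_{i+1}=\lceil N_i/2\rceil$ as long as $m<N_i/4$. Let $k\geq1$ be the index at which this stops, and set $N_{k+1}=m$. For $1\leq i\leq k$, apply Theorem \ref{thm:comparison} to $O_{N_i}^+$ with a prime between $N_i^{1/300}/2$ and $N_i^{1/300}$, and discard the term $Z$. For any set $S'$ of size $N_i$, we obtain
\begin{equation*}
\E_{S\subset S',\,|S|=N_{i+1}}J_S\geq\left(1-C'N_i^{-1/300}\right)(N_{i+1}/N_i)^3J_{S'},
\end{equation*}
with $C'$ absolute. This holds on every irreducible representation of $O_{S'}^+$, hence on $H_n$. A uniform subset of a uniform subset is uniform, and $N_1,\dots,N_k$ decrease geometrically and are at least $m$. Therefore
\begin{equation*}
\bar J_m\geq\left(1-O(m^{-1/300})\right)(m/N_1)^3\bar J_{N_1}.
\end{equation*}
We conclude by the first case, applied to $\bar J_{N_1}$.
\end{proof}

\section{The cut-off phenomenon}\label{sec:cutoff}

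We can now state the main result. Recall that $t_{N,m}=N\ln(N)/(2\min(\alpha^2,1/2))$.

\begin{thm}\label{thm:main}
Let $0<\epsilon<1$. There is an integer $m_0$ such that the following hold for all $N\geq m\geq m_0$.
\begin{enumerate}
\item If $t\geq(1+\epsilon)t_{N,m}$, then $\psi_t$ has a density $a_t\in L^2(O_N^+)$, and
\begin{equation*}
2\|\psi_t-h\|_{TV}\leq\|a_t-1\|_2\leq N^{-\epsilon/8}.
\end{equation*}
\item If $t\leq(1-\epsilon)t_{N,m}$, then $\psi_t$ is not bounded for the norm of $L^\infty(O_N^+)$. In particular, it is not absolutely continuous with respect to $h$.
\end{enumerate}
Moreover, for every $\alpha_0>0$:
\begin{enumerate}
\setcounter{enumi}{2}
\item As $N\to\infty$, $\|\psi_t-h\|_{TV}\to1$ uniformly over $\alpha_0N\leq m\leq N$ and $t\leq(1-\epsilon)t_{N,m}$.
\end{enumerate}
\end{thm}

\subsection{Upper bound}

The operator $Z$ is there to account for the multiplicities of the eigenvalues.

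\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $\B$ be a partition of $\{1,\dots,N\}$ into $p$ blocks. Sorting the legs by blocks splits $V^{\otimes n}$ into $p^n$ spaces of the form $\bigotimes_BV_B^{\otimes n_B}$. Each $V_B^{\otimes n_B}$ is a sum of at most $2^{n_B}$ irreducible representations of $O_B^+$, and those of length $j$ have dimension at most $N^j$. Hence
\begin{equation*}
\Tr\exp\Big(-\ln(N)\sum_BJ_B\Big)\leq(2p)^n.
\end{equation*}
By convexity of $X\mapsto\Tr e^X$, the same bound holds for the trace of $e^{-\ln(N)Z}$ on $V^{\otimes n}$, and thus on $H_n$.

Apply Corollary \ref{cor:comparison} with $\eta=\epsilon/4$. With \eqref{eq:LambdaJ}, it gives on $H_n$
\begin{equation*}
2t\Lambda\geq(1+\epsilon/2)\ln(N)\,n+\ln(N)Z.
\end{equation*}
Since $X\mapsto\Tr e^X$ is increasing and $d_n\leq N^n$, we obtain
\begin{equation*}
\sum_{n\geq1}d_n\Tr_{H_n}e^{-2t\Lambda}\leq\sum_{n\geq1}\left(2pN^{-\epsilon/2}\right)^n\leq N^{-\epsilon/4}
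\end{equation*}
for $N$ large enough. We conclude by \eqref{eq:UBL}.
\end{proof}

\subsection{Absolute continuity}

For even $n\geq4$, let $\gamma_n$ be the pairing of $\{1,\dots,n\}$ which consists of a crossing on the four middle points, surrounded by the nested pairs $\{i,n+1-i\}$, $i\leq n/2-2$. As in \cite{Fre}, we detect the failure of absolute continuity through the growth of Fourier coefficients.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Assume that $\psi_t$ is bounded for the norm of $L^\infty(O_N^+)$. It then has norm one. The character $\chi_1=\sum_iu_{ii}$ has norm $2$ and $\psi_t(\chi_1)=Ne^{-t/N}$, so that
\begin{equation}\label{eq:nec1}
t\geq N\ln(N/2).
\end{equation}

Let $\pi$ be the atom which carries $\cup$ on every pair of $\gamma_n$. Fix $S$, and let $\pi'$ be the component of $\pi$ in which both crossing pairs have their index in $S$. The vector $\pi-\pi'$ is invariant under $O_S^+$, and $\|\pi'\|^2=\alpha^2$. Bounding $J_S$ by the number of active legs, we get $\langle\pi,J_S\pi\rangle\leq\alpha^2(4+\alpha n)$. Hence
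\begin{equation*}
\langle\pi,\Lambda\pi\rangle\leq\frac{\alpha^2(4+\alpha n)}{m-2}.
\end{equation*}

Let $\eta>0$. Apply Proposition \ref{prop:diag} to the single block $\{1,\dots,N\}$, with $p\geq\eta^{-2}$ and $m_0\geq p^{256}$. Here $\A$ consists of $\cup$, the unit vectors orthogonal to it, and the unit vectors of $V$. We get $\langle\pi,J\pi\rangle\geq(1-\eta^2)n$. Since $J\leq n$, the component of $\pi$ on which $J\geq(1-\eta)n$ has squared norm at least $1-\eta$. There are therefore an integer $j$ with $(1-\eta)n\leq j\leq n$ and a unit eigenvector $\xi\in H_j$ of $\Lambda$ whose eigenvalue satisfies
\begin{equation*}
\mu\leq\frac{\alpha^2(4+\alpha n)}{(1-\eta)(m-2)}.
\end{equation*}
By \eqref{eq:RD},
\begin{equation*}
e^{-t\mu}=\psi_t(Y_\xi)\leq C_N(n+1)(N-1)^{-(1-\eta)n/2}.
\end{equation*}
Taking logarithms and letting $n\to\infty$, we find
\begin{equation}\label{eq:nec2}
t\geq(1-\eta)^2\Big(1-\frac2m\Big)\frac{N\ln(N-1)}{2\alpha^2}.
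\end{equation}
For $\eta$ small and $m_0$ large, \eqref{eq:nec1} and \eqref{eq:nec2} imply $t>(1-\epsilon)t_{N,m}$.
\end{proof}

\subsection{Lower bound}

It remains to prove (3). The distance is non-increasing in $t$, so we take $t=(1-\epsilon)t_{N,m}$.

If $\alpha\geq1/\sqrt2$, the usual argument with $\chi_1$ works. Indeed $\psi_t(\chi_1)=N^\epsilon$, and by Remark \ref{rem:H2},
\begin{equation*}
\psi_t(\chi_1^2)=1+\Tr_{H_2}e^{-t\Lambda}\leq1+N^{2\epsilon}\left(1+N^{2/m-1}\right).
\end{equation*}
Since $h(\chi_1^2)=1$, we conclude by \eqref{eq:cheb}.

From now on $\alpha_0\leq\alpha\leq1/\sqrt2$. We fix an even integer $n\geq4+8/(\epsilon\alpha_0)$, and implicit constants may depend on $n$ and $\alpha_0$. Write $t\Lambda=sL$, where
\begin{equation*}
L=m\Lambda,\qquad s=\frac{(1-\epsilon)\ln(N)}{2\alpha^3}.
\end{equation*}
Our test function will be a coefficient of $u^n$ built from $\gamma_n$. To bound its variance, we need to know how fast the off-diagonal entries of $L$ decay.

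Let $k\leq2n$, and let $\tau$ be a set partition of $\{1,\dots,k\}$. Let $\Pi_\tau$ be the projection onto the span of the basis tensors whose indices are equal exactly according to $\tau$, and let $e_\tau$ be the normalized sum of these tensors. The vectors $e_\tau$ form an orthonormal basis of the $S_N$-invariant vectors. Let $D(\tau,\sigma)$ be the minimal number of operations needed to pass from $\tau$ to $\sigma$, an operation being the merging of two parts or the splitting of a part in two. An operator $X$ depending on $N$ is \emph{local} if, for all $\tau$ and $\sigma$,
\begin{equation*}
\|\Pi_\tau X\Pi_\sigma\|=O(N^{-D(\tau,\sigma)/2}).
\end{equation*}
By the triangle inequality for $D$, local operators form an algebra.

Keep each part of $\tau$ independently with probability $\alpha$. Delete the other parts, and then repeatedly delete the parts which consist of two adjacent points. Let $E(\tau)$ be the expected number of surviving points.

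\begin{lem}\label{lem:local}
The operators $L$ and $P_n\otimes P_n$ are local, where $P_n$ is the projection onto $H_n$. Moreover,
\begin{equation*}
Le_\tau=E(\tau)e_\tau+O(N^{-1/2}).
\end{equation*}
Up to $O(N^{-1/2})$, the vector $P_ne_\tau$ equals $0$ if $\tau$ has a part made of two adjacent points, and equals $e_\tau$ otherwise. The same holds for $P_n\otimes P_n$, considering only adjacent points in the same half.
\end{lem}

\begin{proof}
Let $|S|\geq\alpha_0N$. The projection $\cup_S\cup_S^*$, placed on any two legs, is local. Indeed, when the other indices are fixed it has rank one, and attaching the two legs to a given part of the other indices prescribes their common index, at a cost $|S|^{-1/2}$. The projections which prescribe the set of active legs commute with the $\Pi_\tau$ and are local too.

Fix the set of active legs, and let $X_j=\sum ff^*$, where $f$ runs over the half-diagrams on these legs with at most $j$ through strings. Each $ff^*$ is a product of projections $\cup_S\cup_S^*$, so that $X_j$ is local. Its range is the subspace where $J_S\leq j$. On the component of length $i\leq j$, it dominates $\sum fP_if^*$, where $f$ now has $i$ through strings. Since $P_if^*f'P_i=\delta_{ff'}P_i+O(1/N)$, the nonzero eigenvalues of $X_j$ are at least $1/2$ for large $N$. They are bounded, and so is their number, because $X_j$ lies in the span of a bounded number of diagrams. The range projection of $X_j$ is therefore a polynomial in $X_j$ with bounded degree and coefficients. This shows that the spectral projections of $J_S$, computed on any set of legs, are local. The first assertion follows.

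The same bound on $X_j$ has another consequence. A vector on $l$ active legs whose adjacent contractions are all $O(N^{-1/2})$ is within $O(N^{-1/2})$ of the subspace $J_S=l$. Now split $e_\tau$ according to the set of parts whose index is in $S$. The squared norms of the components are the probabilities in the definition of $E(\tau)$, up to $O(1/N)$. Each component is, up to $O(N^{-1/2})$, a multiple of a tensor product of one vector for each part. Once adjacent cups have been repeatedly removed, all adjacent contractions are $O(N^{-1/2})$. Each component is thus an approximate eigenvector of $J_S$, the eigenvalue being the number of surviving points. Since $m\lambda(j)=j+O(1/N)$, this gives the diagonal entries of $L$, and locality bounds the other ones. The statements on $P_n$ follow in the same way, with $S=\{1,\dots,N\}$.
\end{proof}

The four crossing points of $\gamma_n$ survive with probability $\alpha^2$, and the other points survive with probability $\alpha^3$. Thus
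\begin{equation*}
E_0:=E(\gamma_n)=n\alpha^3+4(\alpha^2-\alpha^3).
\end{equation*}
Let $\tau_*$ be the partition of $2n$ points made of two copies of $\gamma_n$ side by side, so that $E(\tau_*)=2E_0$. Call a partition of $2n$ points \emph{admissible} if none of its parts consists of two adjacent points of the same half. Some admissible partitions have $E(\tau)<2E_0$, but they are far from $\tau_*$.

\begin{lem}\label{lem:energy}
Every admissible partition satisfies
\begin{equation*}
s(2E_0-E(\tau))\leq(1-\epsilon/2)D(\tau,\tau_*)\ln(N).
\end{equation*}
\end{lem}

\begin{proof}
Let $j$ be the number of parts of $\tau$ which meet both halves. A merging or a splitting changes this number by at most one, so that $j\leq D(\tau,\tau_*)$.

Consider one half. At least $n-j$ of its points lie either in a part of size different from two, or in a pair contained in this half. Points of the first kind survive with probability $\alpha$. Call a pair contained in this half \emph{closed} if its interior is a union of pairs. The points of a non-closed pair survive with probability at least $\alpha^2$. By admissibility, the interior of a closed pair is nonempty and contains two crossing pairs, so that its points survive with probability at least $\alpha^3$.

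Crossing pairs are not closed. Hence if $n-j\geq4$, then whether or not there is a closed pair, at least four of the points under consideration survive with probability at least $\alpha^2$. Summing over both halves, we get
\begin{equation*}
2E_0-E(\tau)\leq2j\alpha^3+8\alpha^2\mathbf{1}_{j>n-4}\leq2j\alpha^3\Big(1+\frac{4}{\alpha_0(n-4)}\Big)\leq2j\alpha^3(1+\epsilon/2).
\end{equation*}
The result follows from the value of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $\xi$ be the normalization of $P_ne_{\gamma_n}$, and set $Y=Y_\xi$. The vector $\xi$ is real and invariant under reversal of the legs, so $Y$ is self-adjoint. We have $h(Y)=0$ and $h(Y^2)=O(N^{-n})$. By Jensen's inequality and Lemma \ref{lem:local},
\begin{equation}\label{eq:mean}
\psi_t(Y)=\langle\xi,e^{-sL}\xi\rangle\geq e^{-s\langle\xi,L\xi\rangle}=(1+o(1))e^{-sE_0}.
\end{equation}
By the choice of $n$,
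\begin{equation*}
e^{-2sE_0}\geq N^{-(1-\epsilon)(n+4/\alpha_0)}\geq N^{-n+1},
\end{equation*}
so that $h(Y^2)=o(\psi_t(Y)^2)$.

Set $\zeta=\xi\otimes\xi$ and $P=P_n\otimes P_n$. The projection $P$ commutes with $L$ and fixes $\zeta$. Hence $\psi_t(Y^2)=\langle\zeta,e^{-sL'}\zeta\rangle$, where $L'=LP+2n(1-P)$. By Lemma \ref{lem:local}, the matrix of $L'$ in the basis $(e_\tau)$ has off-diagonal entries $O(N^{-D(\tau,\sigma)/2})$. Its diagonal entries are $E'(\tau)+O(N^{-1/2})$, where $E'(\tau)=E(\tau)$ if $\tau$ is admissible and $E'(\tau)=2n\geq2E_0$ otherwise. Thus $E'$ satisfies the inequality of Lemma \ref{lem:energy} for all $\tau$.

The vector $e_{\gamma_n}\otimes e_{\gamma_n}$ only involves partitions obtained from $\tau_*$ by merging parts from different halves, and each merging costs a factor $O(N^{-1/2})$. Since $P$ is local, the coordinates of $\zeta$ satisfy $\zeta_\tau=O(N^{-D(\tau,\tau_*)/2})$.

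We now expand $e^{-sL'}$ in a Dyson series around the diagonal part of $L'$. This writes $\psi_t(Y^2)$ as a sum over sequences $\tau_0,\dots,\tau_k$ with $\tau_i\neq\tau_{i+1}$. Let $\mathcal L$ be the $D$-length of the closed path $\tau_*,\tau_0,\dots,\tau_k,\tau_*$. The contribution of such a sequence is at most
\begin{equation*}
C^{k+1}\frac{s^k}{k!}N^{-\mathcal L/2}\exp\Big(-s\min_iE'(\tau_i)\Big)\leq C^{k+1}\frac{s^k}{k!}N^{-\epsilon\mathcal L/4}e^{-2sE_0},
\end{equation*}
by Lemma \ref{lem:energy} and the inequality $D(\tau_i,\tau_*)\leq\mathcal L/2$.

The sequence reduced to $\tau_*$ contributes at most $(1+o(1))e^{-2sE_0}$, because $|\zeta_{\tau_*}|\leq1$. All the other sequences have $\mathcal L\geq(k+1)/2$. The number of partitions is bounded and $s=O(\ln N)$, so their total contribution is at most
\begin{equation*}
C'N^{-\epsilon/8}\exp\left(C'sN^{-\epsilon/8}\right)e^{-2sE_0}=o(e^{-2sE_0}).
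\end{equation*}
With \eqref{eq:mean}, this gives $\var_{\psi_t}(Y)=o(\psi_t(Y)^2)$, and we conclude by \eqref{eq:cheb}.
\end{proof}

\begin{rem}
The degree of the test function grows like $1/(\epsilon\alpha)$, and the constants of Lemma \ref{lem:local} depend on it. This is why (3) requires $m/N$ to be bounded below. We expect that it holds as soon as $m\to\infty$.
\end{rem}

\section{The walk with Haar distributed steps}\label{sec:jump}

Let $h_S$ be the Haar state of $O_S^+$, seen as a state on $O_N^+$. The literal analogue of Kac's walk is driven by $\varphi=\E_Sh_S$. The classical walk mixes in polynomial time, but the quantum one does not mix at all.

\begin{thm}\label{thm:jump}
Let $3\leq m<N$. Then $\|\varphi^{*k}-h\|_{TV}=1$ for all $k\geq1$.
\end{thm}

\begin{proof}
The state $\varphi^{*k}$ is a finite average of traces $\phi=h_{S_1}*\cdots*h_{S_k}$. Distinct factorial tracial states have disjoint GNS representations, and $h$ is factorial \cite{VV}. It is therefore enough to show that each $\phi$ is factorial and different from $h$.

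Let $\mathcal M_i=L^\infty(O_{S_i}^+)$, and let $v_i$ be the image of $u$ in $M_N(\mathcal M_i)$. Then $\phi$ is the restriction of the trace of $\mathcal M=\mathcal M_1\bar\otimes\cdots\bar\otimes\mathcal M_k$ to the algebra generated by the entries of $v_1\cdots v_k$. We show that this algebra has trivial relative commutant, which implies that $\phi$ is factorial.

Write $v=v_k$ and $v'=v_1\cdots v_{k-1}$, and let $\mathcal M'$ be the tensor product of the first $k-1$ algebras. Let $x\in\mathcal M$ commute with the entries of $v'v$. Then $v'^*xv'=vxv^*$, which reads in $L^2(\mathcal M')\otimes L^2(\mathcal M_k)$ as
\begin{equation*}
(A'_{ij}\otimes1)x=(1\otimes A_{ij})x,\quad\text{where }A_{ij}y=\sum_av_{ia}yv_{ja}\text{ and }A'_{ij}y=\sum_av'_{ai}yv'_{aj}.
\end{equation*}
The operators $A_{ij}$ and $A'_{ij}$ are self-adjoint. Those $A_{ij}$ with $i,j\in S_k$ define the adjoint representation of $C(O_m^+)$, which preserves $\C1$ and its orthogonal complement. Let $x^\circ$ be the component of $x$ in $L^2(\mathcal M')\otimes(\C1)^\perp$. It satisfies the same relations as $x$. The partial trace over $L^2(\mathcal M')$ of the rank one operator associated with $x^\circ$ is then a compact operator on $(\C1)^\perp$ which commutes with the $A_{ij}$.

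By a theorem of P.~Fima and R.~Vergnioux \cite{FV}, the adjoint representation on $(\C1)^\perp$ factors through the reduced C*-algebra of $O_m^+$ for $m\geq3$. This algebra is simple and infinite-dimensional \cite{VV}, so it has no finite-dimensional representation. Hence $x^\circ=0$. Thus $x$ belongs to $\mathcal M'$ and commutes with the entries of $v'$. By induction, $x$ is a scalar.

To see that $\phi\neq h$, consider the vectors $y_{ab}=e_a\otimes e_b\otimes e_a\otimes e_b\in H_4$, with $a\neq b$. The operator $\widehat{h_S}(4)$ is the projection onto the $O_S^+$-invariant vectors. It fixes $y_{ab}$ if $a,b\notin S$, and kills it if $a,b\in S$. If only one of the two indices is in $S$, it averages this index over $S$.

Apply these projections successively to $\sum y_{ab}$. The coefficients remain nonnegative and symmetric, and their support is a graph on $\{1,\dots,N\}$ which is initially complete. Each step contracts $S$ to a vertex and then replaces this vertex by $m$ twins. Since $S\neq\{1,\dots,N\}$, the graph remains connected. Therefore $\widehat\phi(4)\neq0=\widehat h(4)$.
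\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{BCV} M. Brannan, B. Collins and R. Vergnioux, \emph{The Connes embedding property for quantum group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{CFK} F. Cipriani, U. Franz and A. Kula, \emph{Symmetries of L\'evy processes on compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Del1} J. Delhaye, \emph{Brownian motion on the unitary quantum group. Construction and cutoff}, arXiv:2409.06552.

\bibitem{Del2} J. Delhaye, \emph{Brownian motion on reflection quantum groups. Construction and cutoff}, arXiv:2601.18559.

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

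\bibitem{FV} P. Fima and R. Vergnioux, \emph{A cocycle in the adjoint representation of the orthogonal free quantum groups}, Int. Math. Res. Not. (2015), arXiv:1402.4798.

\bibitem{FHLUZ} U. Franz, G. Hong, F. Lemeux, M. Ulrich and H. Zhang, \emph{Hypercontractivity of heat semigroups on free quantum groups}, J. Operator Theory \textbf{77} (2017).

\bibitem{Fre} A. Freslon, \emph{Cut-off phenomenon for random walks on free orthogonal quantum groups}, Probab. Theory Related Fields \textbf{174} (2019), arXiv:1711.06555.

\bibitem{Fre2} A. Freslon, \emph{Quantum reflections, random walks and cut-off}, arXiv:1802.09402.

\bibitem{FTW} A. Freslon, L. Teyssier and S. Wang, \emph{Cutoff profiles for quantum L\'evy processes and quantum random transpositions}, Probab. Theory Related Fields \textbf{183} (2022), arXiv:2010.03273.

\bibitem{HJ} B. Hough and Y. Jiang, \emph{Cut-off phenomenon in the uniform plane Kac walk}, Ann. Probab. \textbf{45} (2017).

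\bibitem{Jiang} Y. Jiang, \emph{Resolvent characteristics and quadratic mixing of Kac's walk on $SO(n)$}, arXiv:2609.08018.

\bibitem{Liu} T. Liu, \emph{Kac's walk on rotation matrices mixes in $\Theta(n^2)$ steps: a proof discovered with AI}, arXiv:2608.29403.

\bibitem{McC} J.P. McCarthy, \emph{Random walks on finite quantum groups: Diaconis--Shahshahani theory for quantum groups}, arXiv:1709.09357.

\bibitem{Mel} P.-L. M\'eliot, \emph{The cut-off phenomenon for Brownian motions on compact symmetric spaces}, Potential Anal. \textbf{40} (2014).

\bibitem{Ros} J. Rosenthal, \emph{Random rotations: characters and random walks on $SO(N)$}, Ann. Probab. \textbf{22} (1994).

\bibitem{VV} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007).

\bibitem{Ver} R. Vergnioux, \emph{The property of rapid decay for discrete quantum groups}, J. Operator Theory \textbf{57} (2007).

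\bibitem{Wang} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995).

\end{thebibliography}

\end{document}
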